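\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Quantum Teleportation with an Arbitrary Remote Operation and One Bit to the Controller}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives two exact, deterministic, two-round protocols that teleport a $d$-level state while a third party applies an arbitrary unitary operator to it. The known protocol on a Greenberger-Horne-Zeilinger (GHZ) state handles only rotations of a qubit about one axis. For arbitrary operators, the best known solution teleports the state through the controller, who needs $2\log d$ ebits and receives $2\log d$ bits. In our protocols she receives a single bit, whatever the dimension. If she knows the operator, her entanglement entropy can also be made arbitrarily small. If she has only a black box, $O(d^2)$ parallel calls and $O(d^2)$ outgoing bits suffice. The price is a longer message from the controller. We prove that this price is unavoidable, and that the message lengths and the number of calls are optimal up to constant factors.
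\end{abstract}

\section{Introduction}

\emph{Quantum teleportation} \cite{BBC} moves an unknown $d$-level state with $\log d$ ebits and $2\log d$ classical bits (logarithms are to base 2). The receiver must hear these bits before a general operator can be applied to the state. Port-based teleportation \cite{IH} lets the operator be applied first, but with finite resources it is approximate or probabilistic, as the no-programming theorem \cite{NC} requires. Asymptotic schemes between the two are studied in \cite{KJ}.

In \emph{quantum remote control}, one party applies an operator to a particle held by another. Huelga et al.\ \cite{HVCP} showed that, for an arbitrary qubit operator given as a black box used once, nothing is cheaper than teleporting the particle to the controller and back. Savings are known for restricted families of operators \cite{HPV,Wang,ZB}. For arbitrary operators, double teleportation has to our knowledge remained the best exact solution. The recent protocol of \cite{SC}, for instance, uses two Bell states and five bits for one qubit.

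Hsu, Chen, Tsai and Hwang \cite{HCTH} combined the two tasks: Bob holds $\ket\psi$, Alice chooses $U$, and Charlie must obtain $U\ket\psi$. For a qubit and $U=R_z(\theta)$, they need one GHZ state and two rounds, and Alice uses only one bit of Bob's announcement. They asked for a protocol that handles arbitrary operators and more general states. We show that two rounds and one bit to Alice still suffice for every unitary operator in every dimension. If Alice knows $U$, the shared state can moreover have less entanglement entropy than theirs. For a qubit, the three parties' entropies approach $(0,1,1)$, against $(1,1,1)$ for the GHZ state and $(2,1,1)$ for double teleportation.

Section 2 presents the two protocols. Section 3 compares them with earlier solutions and with lower bounds that hold for all protocols. Section 4 concludes.

\section{The Proposed Protocols}

Let $\mathcal H=\mathbb C^d$ with $d\ge2$. The participants share a pure state that does not depend on $U$ or $\ket\psi$. They use local operations and a fixed finite schedule of classical messages, and a message with $M$ possible values counts as $\log M$ bits. Charlie must end with exactly $U\ket\psi$, with probability one, for every unitary $U$ on $\mathcal H$ and every $\ket\psi$. By linearity, this includes inputs entangled with other systems.

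We write $b$ for the number of bits Alice receives and $c$ for the number she sends. The entropies of the three shares of the initial state are $E_A$, $E_B$ and $E_C$.

In dimension $n$, let $\ket{\Phi_n}=n^{-1/2}\sum_i\ket{ii}$, and let $P_0=I,P_1,\dots,P_{n^2-1}$ be the generalized Pauli operators. The Bell basis $\bra{\Phi_{n,y}}=\bra{\Phi_n}(P_y\otimes I)$ satisfies
\begin{equation}\label{eq:tel}
(\bra{\Phi_{n,y}}\otimes I)(\ket\psi\otimes\ket{\Phi_n})=\tfrac1nP_y\ket\psi .
\end{equation}

\subsection{Protocol 1: Alice knows the operator}

\begin{theorem}\label{th:1}
Let $0<\varepsilon<1$ and let $h$ be the binary entropy. If Alice knows $U$, there is a two-round protocol with $b=1$ and
\begin{gather*}
E_A=h(\varepsilon)+\varepsilon(1+4\log d),\qquad E_B=\log d+h(\varepsilon)+\varepsilon,\\
E_C=\log d+h(\varepsilon)+\varepsilon(1+2\log d).
\end{gather*}
Bob announces $\log(6d^2)$ bits, and $c\le(d^2-1)\log(1+4\pi d^3/\varepsilon)+\log(3d^6)$.
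\end{theorem}

The idea is to run a probabilistic implementation of an inverse operator backwards. Its success branch contains the untouched input, which needs no help from Alice. Only its small failure branch depends on the operator. It is therefore enough that the input reach Alice with a small amplitude.

Three ingredients come from earlier work. The probabilistic implementation is a weighted form of the processors of \cite{NC,HBZ}, that is, a linear combination of unitaries \cite{CW}. A coarse classical description is used to save entanglement in remote state preparation \cite{RSP}. Schmidt weights $(1-\varepsilon,\varepsilon/2,\varepsilon/2)$, with a one-bit measurement that exchanges the roles of the two light terms, are used by Schmitt and Sutter \cite{SS} for a controlled-phase gate known to both parties.

Put $\eta=\varepsilon/d^2$ and $\delta=\eta/(2d)$. Take a space with orthonormal basis $\ket0,\dots,\ket{d^2-1},\ket*$. Define a unit vector in it and a unitary operator on its product with $\mathcal H$:
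\[
\ket w=\sum_x\sqrt{w_x}\ket x,\qquad W=\sum_x\ket x\bra x\otimes P_x+\ket*\bra*\otimes I,
\]
where $w_0=1-\eta/2$ and $w_x=\eta/(2d^2-2)$ for $1\le x<d^2$. The space $\mathcal L=\ket w^\perp\otimes\mathcal H$ has dimension $\ell=d^3$.

\begin{lemma}\label{lem:proc}
For every unitary $V$ with $\|V-I\|\le\delta$, there are a unit vector $\ket g$ and an isometry $F:\mathcal H\to\mathcal L$ such that, for all $\ket\psi$,
\begin{equation}\label{eq:proc}
W(\ket g\otimes V\ket\psi)=\sqrt{1-\eta}\,\ket w\ket\psi+\sqrt\eta\,F\ket\psi .
\end{equation}
\end{lemma}

\begin{proof}
Write $V^\dagger=\sum_xu_xP_x$. Then $|u_0|\le1$ and $\sum_{x\ne0}|u_x|^2\le\frac1d\tr[(V-I)(V-I)^\dagger]\le\delta^2$. Hence
\[
\sum_x\frac{|u_x|^2}{w_x}\le\frac1{1-\eta/2}+\frac\eta2\le\frac1{1-\eta}.
\]
So $\sqrt{1-\eta}\sum_x(u_x/\sqrt{w_x})\ket x$ has norm at most one. Add a multiple of $\ket*$ to make it a unit vector $\ket g$. The component of $W(\ket g\otimes V\ket\psi)$ along $\ket w$ is $\sqrt{1-\eta}\,V^\dagger V\ket\psi=\sqrt{1-\eta}\ket\psi$. The remainder lies in $\mathcal L$, is linear in $\ket\psi$, and has squared norm $\eta\langle\psi|\psi\rangle$.
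\end{proof}

Every unitary is $e^{iH}$ with $H$ Hermitian and $\|H\|\le\pi$, and $\|e^{iH}-e^{iH'}\|\le\|H-H'\|$. Hermitian matrices modulo multiples of $I$ form a real normed space of dimension $d^2-1$. By the volume bound, its ball of radius $\pi$ has a $\delta$-net of at most $(1+2\pi/\delta)^{d^2-1}$ points. The participants can therefore fix a list $\{U_m\}$ of that size such that every $U$ equals some $U_mV$ up to a phase, with $\|V-I\|\le\delta$.

The shared state is a weighted three-term GHZ state with entangled pairs attached:
\begin{equation}\label{eq:res}
\ket\Omega=\sqrt{\frac\varepsilon2}\sum_{t=0,1}\ket{ttt}\ket{\Phi_d}_{BA}\ket{\Phi_\ell}_{A'C'}
+\sqrt{1-\varepsilon}\,\ket{222}\ket{\Phi_d}_{BC}.
\end{equation}
Each participant's space is a direct sum of three sectors labelled by $t$. In a sector, Alice, Bob and Charlie hold the displayed registers that carry their initials. In particular, Alice's sector 2 is one-dimensional. Let $\omega=e^{2\pi i/3}$, fix an isometry $J:\mathcal H\to\mathcal L$, and for $0\le y<d^2$ set
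\[
e_0=0,\qquad e_y=1\ \ (y\neq0),\qquad
\gamma_y=\sqrt{\frac{1-\varepsilon+\varepsilon e_y}{d^2-\varepsilon}} .
\]
Note that $\sum_y\gamma_y^2=1$. The protocol has three steps.

\begin{description}
\item[Step 1] Bob measures his sector label, the input and $B$. The outcomes are $k\in\{0,1\}$, $0\le y<d^2$ and $j\in\{0,1,2\}$. With $\bar k=1-k$, the measurement operators are
\begin{equation}\label{eq:bob}
\frac1{\sqrt3}\Big[\omega^{jk}\gamma_y\bra k\bra{\Phi_{d,0}}
+\omega^{j\bar k}e_y\bra{\bar k}\bra{\Phi_{d,y}}
+\frac{\omega^{2j}}{\sqrt2}\bra2\bra{\Phi_{d,y}}\Big].
\end{equation}
He sends $(k,y,j)$ to Charlie, and only the bit $k$ to Alice.

\item[Step 2] Alice writes $U=U_mV$ up to a phase and takes $F$ from Lemma \ref{lem:proc}. She applies $F$ to $A$ in sector $k$, and $J$ to $A$ in sector $\bar k$. She then measures with the operators
\begin{equation}\label{eq:alice}
\frac1{\sqrt3}\Big[\sum_{t=0,1}\omega^{j't}\bra t\bra{\Phi_{\ell,z}}_{AA'}+\frac{\omega^{2j'}}{\ell}\bra2\Big],
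\qquad 0\le z<\ell^2,\quad j'\in\{0,1,2\},
\end{equation}
and sends $(m,z,j')$ to Charlie.

\item[Step 3] Charlie removes the phase $\omega^{(j+j')t}$ from sector $t$ and applies $P_z^\dagger$ to $C'$ in sectors 0 and 1. He knows the isometry
\[
D\ket\varphi=\frac{\sqrt\varepsilon\,e_y\ket{\bar k}JP_y\ket\varphi+\sqrt{1-\varepsilon}\,\ket2P_y\ket\varphi}{\sqrt{1-\varepsilon+\varepsilon e_y}},
\]
whose range is orthogonal to sector $k$. He maps $D\ket\varphi\mapsto\ket w\ket\varphi$ for $\ket\varphi\in\mathcal H$, and $\ket k\ket\chi\mapsto\ket\chi$ for $\ket\chi\in\mathcal L$, which preserves inner products. Finally, he applies $W^\dagger$, discards the first factor and applies $U_m$.
\end{description}

\begin{proof}[Proof of Theorem \ref{th:1}]
We first check that both measurements are complete. Summing over $j$ or $j'$ cancels all terms between different sectors. In Bob's sector $t\in\{0,1\}$, the outcomes with $k=t$ contribute the projector onto $\ket{\Phi_{d,0}}$, and those with $k\ne t$ contribute the other Bell projectors. In his sector 2, each $k$ contributes $I/2$. Alice has a full Bell basis in sectors 0 and 1, and $\ell^2$ terms of weight $\ell^{-2}$ in sector 2.

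By Eqs.~(\ref{eq:tel}) and (\ref{eq:res})--(\ref{eq:alice}), Charlie's unnormalized state after the phase and Pauli corrections is
\begin{multline*}
\frac1{3\sqrt2\,d\ell}\Big[\sqrt\varepsilon\,\gamma_y\ket kF\ket\psi+\sqrt\varepsilon\,e_y\ket{\bar k}JP_y\ket\psi+\sqrt{1-\varepsilon}\,\ket2P_y\ket\psi\Big]\\
=\frac{\gamma_y}{3\sqrt2\,\ell}\Big[\sqrt\eta\,\ket kF\ket\psi+\sqrt{1-\eta}\,D\ket\psi\Big].
\end{multline*}
His next map turns the last bracket into the right side of Eq.~(\ref{eq:proc}). Then $W^\dagger$ gives $\ket g\otimes V\ket\psi$, and $U_m$ gives $U\ket\psi$, for every outcome.

Each reduced state of $\ket\Omega$ is a direct sum of maximally mixed states with weights $(\varepsilon/2,\varepsilon/2,1-\varepsilon)$. Their dimensions are $(d^4,d^4,1)$ for Alice, $(d,d,d)$ for Bob and $(d^3,d^3,d)$ for Charlie. This gives the entropies. Counting outcomes gives the message lengths.
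\end{proof}

For example, take $d=2$ and $\varepsilon=0.01$. An arbitrary qubit operator is then applied with $E_A<0.14$, $E_B<1.10$ and $E_C<1.12$. Bob announces at most 5 bits, of which Alice needs one, and Alice sends at most 48.

\subsection{Protocol 2: Alice has only a black box}

\begin{theorem}\label{th:2}
There is a two-round protocol with $b=1$ and $c\le36d^2+1$ in which Alice accesses $U$ only through $N=18d^2$ parallel calls. It uses $O(d^2)$ ebits and classical bits in total.
\end{theorem}

As in port-based teleportation \cite{IH}, the input is placed in one of $N$ ports and Alice applies $U$ to all of them. Here, however, Bob does not learn the port. We simulate exactly, with one bit, the noisy channel
\begin{equation}\label{eq:G}
\mathcal G(\rho)=\frac1{Nd^{N-1}}\sum_{i=1}^N\rho^{(i)},
\end{equation}
where $\rho^{(i)}$ acts as $\rho$ on port $i$ and as the identity on the others. Charlie collects the environment of the simulation and reads the port number from it. The bit is sent coherently in the sense of \cite{Har}, using the GHZ measurement of \cite{HCTH}.

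By Schur-Weyl duality,
\[
\mathcal H^{\otimes N}=\bigoplus_\lambda\mathcal Q_\lambda\otimes\mathcal S_\lambda,\qquad
U^{\otimes N}=\bigoplus_\lambda U_\lambda\otimes I,\qquad
\sum_i\rho^{(i)}=\bigoplus_\lambda\pi_\lambda(\rho)\otimes I,
\]
where $\lambda=(\lambda_1\ge\dots\ge\lambda_d\ge0)$ runs over partitions of $N$. Put $q_\lambda=\dim\mathcal Q_\lambda$ and $p_\lambda=q_\lambda\dim\mathcal S_\lambda/d^N$. For a state $\rho$, we have $\tr\pi_\lambda(\rho)=q_\lambda N/d$. O'Donnell and Wright \cite[Theorem 1.4, uniform case]{OW} proved that
\begin{equation}\label{eq:OW}
\Big|\sum_\lambda p_\lambda\lambda_i-\frac Nd\Big|\le2\sqrt N\qquad(1\le i\le d).
\end{equation}

\begin{lemma}\label{lem:spec}
The Hermitian operator $Y_\lambda=\sum_{r,s}\ket r\bra s\otimes\pi_\lambda(\ket r\bra s)$ has its spectrum in $[\lambda_d,\lambda_1+d-1]$.
\end{lemma}

\begin{proof}
Let $e_{rs}=\ket r\bra s$. On an irreducible representation of highest weight $\mu$, the Casimir element $\sum_{r,s}e_{rs}e_{sr}$ takes the value $\kappa(\mu)=\sum_i\mu_i(\mu_i+d+1-2i)$. Let the first factor carry the dual representation $e_{sr}\mapsto-e_{rs}$, where this value is $d$. The Casimir operator of the product is then $d+\kappa(\lambda)-2Y_\lambda$. By Pieri's rule, each highest weight $\mu$ in the product is obtained by lowering one entry $\lambda_i$ by one. There $Y_\lambda$ equals $\frac12(d+\kappa(\lambda)-\kappa(\mu))=\lambda_i+d-i$.
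\end{proof}

Define
\[
\Delta_\lambda=\lambda_1-\lambda_d+d-1,\qquad
M_\lambda=\frac{Y_\lambda-\lambda_dI}{\Delta_\lambda},\qquad
a_\lambda=\frac dNp_\lambda\Delta_\lambda .
\]
Lemma \ref{lem:spec} gives $0\le M_\lambda\le I$, and Eq.~(\ref{eq:OW}) gives
\[
\sum_\lambda a_\lambda\le\frac dN(4\sqrt N+d)=\frac4{\sqrt{18}}+\frac1{18}<1 .
\]
Put $a_\emptyset=1-\sum_\lambda a_\lambda$ and $\mathcal Q=\mathbb C\ket\emptyset\oplus\bigoplus_\lambda\mathcal Q_\lambda$. Alice and Bob share two copies $A,B$ of $\mathcal Q$ in the state
\[
\ket\Theta_{AB}=\sqrt{a_\emptyset}\,\ket{\emptyset\emptyset}+\sum_\lambda\sqrt{a_\lambda}\,\ket{\Phi_{q_\lambda}},
\]
where the term $\lambda$ lies in $\mathcal Q_\lambda\otimes\mathcal Q_\lambda$. On $\mathcal H\otimes\mathcal Q$, let $M=0\oplus\bigoplus_\lambda M_\lambda^T$, with the transpose taken on both factors. We also need the number $f$ and the state $\zeta$ given by
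\[
f=\frac dN\sum_\lambda p_\lambda\lambda_d,\qquad
f\zeta=\bigoplus_\lambda\frac{d\,p_\lambda\lambda_d}{Nq_\lambda}I_{\mathcal Q_\lambda}.
\]
By Eq.~(\ref{eq:OW}), $f>0$. Besides $\ket\Theta$, Alice, Bob and Charlie hold the qubits $g_1$, $g_2$, $g_3$ of one GHZ state. Charlie also shares with each of the others the pairs needed for the teleportations below.

\begin{description}
\item[Step 1] Bob applies the isometry $\ket0\otimes\sqrt M+\ket1\otimes\sqrt{I-M}$ to the input and $B$, creating a flag qubit. He measures the flag and $g_2$ in the Bell basis $\{\Phi^\pm,\Psi^\pm\}$. He tells Alice only whether the result is of type $\Phi$ or $\Psi$. He sends Charlie the full result and teleports the input register and $B$ to him.

\item[Step 2] If the type is $\Psi$, Alice applies $\sigma_x$ to $g_1$. She prepares a purification $\ket\xi_{A_1A_2}$ of $\zeta$ and swaps $A$ with $A_1$, controlled on $g_1=1$. She applies $\bigoplus_\lambda U_\lambda$ to $A$: she attaches a fixed vector of $\mathcal S_\lambda$ to each $\mathcal Q_\lambda$, calls $U^{\otimes N}$, and removes that vector. She measures $g_1$ in the basis $\ket\pm$, sends the sign to Charlie, and teleports $A$, $A_1$ and $A_2$ to him.

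\item[Step 3] Charlie applies $\sigma_x$ to $g_3$ if the type is $\Psi$, and $\sigma_z$ if the two reported signs differ. To $A$ he applies the isometry $Z$ that sends $\ket v\in\mathcal Q_\lambda$ to $\ket v\ket{\Phi_{\dim\mathcal S_\lambda}}\in\mathcal H^{\otimes N}\otimes\bigoplus_\lambda\mathcal S_\lambda$. This produces $N$ ports. To all his other registers he applies the fixed map $K$ defined in the proof. He measures the resulting index $i$ and keeps port $i$.
\end{description}

\begin{proof}[Proof of Theorem \ref{th:2}]
Write the state after Bob's isometry as $\ket0\ket{\chi_0}+\ket1\ket{\chi_1}$. The results $\Phi^\pm$ leave $g_1g_3$ and the other registers in $\ket{00}\ket{\chi_0}\pm\ket{11}\ket{\chi_1}$. The results $\Psi^\pm$ leave $\ket{11}\ket{\chi_0}\pm\ket{00}\ket{\chi_1}$. So after the corrections on $g_3$, Charlie holds $(\bigoplus_\lambda U_\lambda)_A\Gamma\ket\psi$ up to a phase, where
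\[
\Gamma\ket\psi=\Big(\ket0_{g_3}\sqrt M+\ket1_{g_3}\,\mathrm{SWAP}_{AA_1}\sqrt{I-M}\Big)\ket\psi\ket\Theta\ket\xi .
\]
We compute the reduced state of $\Gamma\rho\Gamma^\dagger$ on $A$. Since $\tr_B[O_B^T\ket{\Phi_q}\bra{\Phi_q}]=O/q$ for every operator $O$, the branch $g_3=0$ contributes
\[
\bigoplus_\lambda\frac{a_\lambda}{q_\lambda\Delta_\lambda}\big(\pi_\lambda(\rho)-\lambda_dI\big)
=\bigoplus_\lambda\frac{d\,p_\lambda}{Nq_\lambda}\pi_\lambda(\rho)-f\zeta .
\]
This has trace $1-f$ for every $\rho$, so the branch $g_3=1$ contributes exactly $f\zeta$. The sum is $\bigoplus_\lambda\frac{d\,p_\lambda}{Nq_\lambda}\pi_\lambda(\rho)$. It has no weight on $\ket\emptyset$, so the operations on $A$ in Steps 2 and 3 are well defined. After $Z$, the reduced state on the ports is $\mathcal G(\rho)$.

Thus $Z\Gamma$ is a Stinespring isometry of the channel (\ref{eq:G}). So is
\[
\Gamma'\ket\psi=\frac1{\sqrt N}\sum_{i=1}^N\ket i\,\ket\psi_{\mathrm{port}\ i}\,\ket{\Phi_d}^{\otimes(N-1)},
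\]
where the other ports are paired with $N-1$ auxiliary registers. By the uniqueness of Stinespring dilations, there is a partial isometry $K$, not acting on the ports, with $KZ\Gamma=\Gamma'$. It does not depend on $U$ and commutes with $U^{\otimes N}$. Since $Z\bigoplus_\lambda U_\lambda=U^{\otimes N}Z$, Charlie obtains $U^{\otimes N}\Gamma'\ket\psi$. For every outcome $i$, port $i$ is in the state $U\ket\psi$.

Finally, $\sum_\lambda q_\lambda\le\sum_\lambda q_\lambda^2=\binom{N+d^2-1}{N}\le(19e)^{d^2}$, so $\mathcal Q$ fits into $6d^2$ qubits. Alice teleports three such registers and sends one more bit. Bob teleports one such register and one qudit.
\end{proof}

The box need not be unitary. If Alice applies $Z$ herself and sends every port through a channel $\Lambda$, the same proof gives Charlie $\Lambda(\rho)$. In that case $b=1$ and $c=O(d^2\log d)$.

\section{Comparison}

In double teleportation, Bob teleports the input to Alice, who applies $U$ and teleports the result to Charlie. This gives $b=c=E_A=2\log d$. The optimality results of \cite{HVCP} do not exclude our savings. The black-box theorem there allows a single call. The two-ebit argument there gives each classical outcome the same probability for the different operators, whereas our index $m$ depends on $U$.

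Every protocol has $E_B,E_C\ge\log d$, because it can create $\log d$ ebits between Bob and Charlie. Protocol 1 therefore approaches the minimum entropy for all three participants at once. The next theorem bounds the other costs.

\begin{theorem}\label{th:3}
Every protocol for the task of Section 2 satisfies (a)--(e), even if Alice knows $U$ and many rounds are allowed.
\begin{enumerate}
\item[(a)] $b\ge1$, $E_A>0$, and there are at least two rounds.
\item[(b)] $2^c\ge2^b\big(\exp(d^2/2^{b+1})-1\big)$. In particular, $b=1$ implies $c\ge0.36\,d^2$.
\item[(c)] $c\ge\frac{d(d-1)}2\log\frac1{3E_A}$.
\item[(d)] $c\ge2\log d$, and equality implies $b\ge2\log d$ and $E_A\ge2\log d$.
\item[(e)] Alice's share has Schmidt rank at least $d^2$. In particular, one three-qubit GHZ state is not enough.
\end{enumerate}
If Alice has only $N$ calls to a black box, then also
\begin{enumerate}
\item[(f)] $N\ge(d^2-1)/(2^b-1)$.
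\end{enumerate}
\end{theorem}

Parts (a)--(c) follow from one inequality. Like the bound of \cite{YRC} on programmable processors, it counts the information in many copies of $U$. The additional step is to control the effect of the messages sent to Alice.

\begin{lemma}\label{lem:main}
Let $\mu_n=\int|\tr U/d|^{2n}\,dU$, with the Haar measure. For every integer $n\ge1$,
\begin{equation}\label{eq:main}
c+(n-1)\min(b,E_A)\ge-\log\mu_n .
\end{equation}
\end{lemma}

\begin{proof}
Merge Bob and Charlie into one laboratory. Purify all local operations, and let both sides keep an untouched copy of each message. Let the input be maximally entangled with a reference $R$. Write $C$ for the output, $T=RC$, and $G$ for everything else finally held by Bob and Charlie. For a given $U$, the system $T$ ends in the pure state $\ket U=(I\otimes U)\ket{\Phi_d}$. Hence $TG$ ends in a product $\ket U\bra U\otimes\tau_U$.

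Let Alice draw $U$ from a finite ensemble with label $X$, keeping a purification of her choice. Write $S$ for entropy and $I(\cdot:\cdot)$ for mutual information. A classical message of $r$ bits raises the receiver's mutual information with an outside system by at most $r$, while local operations and sending do not raise it. Therefore
\begin{equation}\label{eq:two}
I(X:TG)\le c,\qquad I(R:\mathrm{Alice})\le b .
\end{equation}
We claim that
\begin{equation}\label{eq:cond}
S(T|G)\le\min(b,E_A).
\end{equation}
The global state is pure, so $I(R:CG)=2\log d-I(R:\mathrm{Alice})\ge2\log d-b$. This gives
\[
S(T|G)=S(C|G)+\log d-I(R:CG)\le b .
\]
The global state is also pure given the transcript $t$, and $G$ contains $t$. Hence $S(T|G)\le\sum_t\Pr(t)\,S(TG)_t$. The right side is the average final entanglement between Alice and the rest. It is at most $E_A$, since local operations and classical communication do not increase average entanglement \cite{BBPS}. This proves Eq.~(\ref{eq:cond}).

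By Carath\'eodory's theorem, we may choose the ensemble so that $(\ket U\bra U)^{\otimes n}$ has its Haar average. Consider the ensemble of states $(\ket U\bra U)^{\otimes n}\otimes\tau_U$ on $T^nG$. Given $X$, each copy of $T$ is pure, so $I(X:T^n|G)=S(T^n|G)$. By strong subadditivity this is at most $nS(T|G)$. Thus
\[
S(T^n)=I(X:T^n)\le I(X:G)+nS(T|G)=I(X:TG)+(n-1)S(T|G).
\]
The average state of $T^n$ has purity $\mu_n$, so $S(T^n)\ge-\log\mu_n$. Eqs.~(\ref{eq:two}) and (\ref{eq:cond}) complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
(a) Since $\mu_n\to0$ and $c$ is finite, Eq.~(\ref{eq:main}) gives $E_A>0$ and $b>0$. A nontrivial message has at least two values, so $b\ge1$. In a one-round protocol, the messages to Alice could be deleted without changing the output, which would give $b=0$.

(b) The integral $\int|\tr U|^{2n}dU$ is the dimension of the commutant of $U^{\otimes n}$, so it is at most $n!$. With $x=d^2/2^b$, Eq.~(\ref{eq:main}) gives $2^c\ge2^bx^n/n!$. Averaging over $n\ge1$ with weights $2^{-n}$ gives $2^c\ge2^b(e^{x/2}-1)$. For $b=1$ this is at least $e^{d^2/4}$.

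(c) Let $z_1,\dots,z_d$ be the eigenvalues of $U$. Put $\nu=d(d-1)/2$ and $s=1-|\tr U/d|^2$. Then $\sum_{i<j}|z_i-z_j|^2=d^2s$, so $\prod_{i<j}|z_i-z_j|^2\le(d^2s/\nu)^\nu$ by the inequality of arithmetic and geometric means. Weyl's integration formula gives
\[
\mu_n\le\frac1{d!}\max_{s\ge0}\Big(\frac{d^2s}\nu\Big)^{\nu}e^{-ns}\le\Big(\frac{d^2}{en}\Big)^{\nu}.
\]
Taking $n=\lceil\nu(\log e)/E_A\rceil$ in Eq.~(\ref{eq:main}) yields $c\ge\nu\log\frac{\nu\log e}{d^2E_A}$. Finally, $\nu(\log e)/d^2\ge(\log e)/4>1/3$.

(d) Given $U$ and $U'$, choose $U''$ with $\ket{U''}$ orthogonal to neither $\ket U$ nor $\ket{U'}$. Use the uniform ensemble of all $P_xU$, $P_xU'$ and $P_xU''$. Then $c\ge I(X:TG)=2\log d+I(X:G|T)$.

If $c=2\log d$, then $I(X:G|T)=0$. By the equality case of strong subadditivity \cite{HJPW}, a channel from $T$ to $TG$ then maps each state $\ket V\bra V$ of the ensemble to $\ket V\bra V\otimes\tau_V$. Its dilation has the form $\ket V\mapsto\ket V\ket{g_V}$ and preserves inner products. Hence $\ket{g_U}=\ket{g_{U''}}=\ket{g_{U'}}$. So $\tau_U$ does not depend on $U$, which gives $S(T|G)=2\log d$. Now apply Eq.~(\ref{eq:cond}).

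(e) Let $r$ be the Schmidt rank. For each transcript, the merged laboratory applies one operator that does not depend on $U$. The final state of $TG$ is therefore supported on a fixed subspace of dimension at most $r$. For every $U$, one of these subspaces contains a nonzero vector $\ket U\ket g$. Contracting with the basis vectors of $G$, we find that countably many subspaces of dimension at most $r$ cover all the vectors $\ket U$. A proper subspace contains $\ket U$ only for a Haar-null set of $U$, so $r\ge d^2$.

(f) Sedl\'ak, Bisio and Ziman \cite[Theorem 2]{SBZ} proved the following. If $N$ calls to $U$, parallel or adaptive, are stored in a state from which one exact use of $U$ is later retrieved with a constant success probability $p$, then $p\le N/(N+d^2-1)$.

Run Alice's side alone, with a uniformly random guess for her incoming messages. Store the guess, her outgoing messages and the shares of Bob and Charlie. When the input arrives, run their side and accept if its messages agree with the guess. Summed over all guesses, the accepted branches are exactly the branches of the real protocol. So $U$ is retrieved with $p=2^{-b}$, which gives (f).
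\end{proof}

By (b) and (f), both Alice's message and her number of calls in Protocol 2 are optimal up to constant factors among protocols with $b=1$. For Protocol 1, let $0<E\le1/d^2$ be a budget for $E_A$, and take $\varepsilon=(E/4d)^2$. Since $h(\varepsilon)\le2\sqrt\varepsilon$, Theorem \ref{th:1} gives $E_A\le(3+4\log d)\sqrt\varepsilon\le E$ and $c=O(d^2\log(1/E))$. Together with (c), this shows that the least possible $c$ under this budget is
\[
\Theta\big(d^2\log(1/E)\big),
\]
and that this order is reached with two rounds and $b=1$. Table \ref{tab:1} collects the costs.

\begin{table}[H]
\caption{Costs of exact, deterministic protocols. Arrows denote limits as $\varepsilon\to0$.\label{tab:1}}
\medskip
\centering\small
\begin{tabular}{|l|c|c|c|c|}
\hline
 & GHZ \cite{HCTH} & Double teleportation & Protocol 1 & Protocol 2\\
\hline\hline
Operators & $R_z(\theta)$, $d=2$ & all & all & all\\ \hline
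Access to $U$ & 1 call & 1 call & known & $18d^2$ calls\\ \hline
Rounds & 2 & 2 & 2 & 2\\ \hline
Bits to Alice & 1 & $2\log d$ & 1 & 1\\ \hline
$E_A$ & 1 & $2\log d$ & $\to0$ & $O(d^2)$\\ \hline
$E_B$, $E_C$ & 1 & $\log d$ & $\to\log d$ & $O(d^2)$\\ \hline
Bits from Bob & 2 & $2\log d$ & $\log(6d^2)$ & $O(d^2)$\\ \hline
Bits from Alice & 1 & $2\log d$ & $O(d^2\log\frac d\varepsilon)$ & $36d^2+1$\\ \hline
\end{tabular}
\end{table}

Both protocols send more bits in total than double teleportation. By (d), any protocol that lowers $b$ or $E_A$ must lengthen Alice's message. Both also leave Charlie some information about $U$ beyond the output. This too is forced: by the end of the proof of (d), a protocol in which $\tau_U$ does not depend on $U$ has $b,E_A\ge2\log d$. Finally, the saving of Protocol 1 is in entanglement entropy. Alice's Schmidt rank is $2d^4+1$, against the lower bound $d^2$.

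\section{Conclusion}

An arbitrary unitary operator can be applied to a teleported state of any dimension, exactly and in two rounds, while the controller receives one bit. This answers the question raised in \cite{HCTH}. If she knows the operator, the entanglement entropy exceeds that of plain teleportation by an arbitrarily small amount. If she has only a black box, $\Theta(d^2)$ calls and $\Theta(d^2)$ outgoing bits are necessary and sufficient. It remains open whether Theorem \ref{th:3}(b) gives the right order of $c$, up to logarithms, for intermediate values $1\ll b<2\log d$. The least Schmidt rank compatible with $b=1$ is also unknown.

\end{document}
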